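\documentclass[reqno, 12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\m}{^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mlt}{\operatorname{Mlt}}
\newcommand{\inn}{\operatorname{Inn}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\n}{\mathfrak n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}

\begin{document}
\title{Moufang loops of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely generated Moufang loop has polynomial growth if and only if it has a centrally nilpotent normal subloop of finite index. In that case the number of elements that are products of at most $n$ generators, with arbitrary bracketing, is asymptotic to $cn^d$ for an explicit integer $d$. A finitely generated classically solvable Moufang loop has either polynomial or exponential growth. Thus the theorems of Gromov, Bass--Guivarc'h, Pansu and Milnor--Wolf extend from groups to Moufang loops. Unlike in groups, $d$ can drop on passing to a normal subloop of finite index, because a commutative normal subgroup need not induce an abelian congruence.
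\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a Moufang loop generated by a finite set $A$ that is closed under inversion. The \emph{length} $|x|$ of $x\in Q$ is the least $n$ such that $x$ is a product of $n$ elements of $A$ with some bracketing, where $|1|=0$. The \emph{growth function} $\gamma(n)$ counts the elements of length at most $n$. The growth of $Q$ is \emph{polynomial} if $\gamma$ is bounded by a polynomial, and \emph{exponential} if $\gamma(n)\ge a^n$ for some $a>1$ and all large $n$. Neither property depends on $A$. Call $Q$ \emph{virtually nilpotent} if it has a centrally nilpotent normal subloop $X$ with $Q/X$ finite.

Growth of groups is governed by four classical results. A group of polynomial growth is virtually nilpotent (Gromov \cite{Gromov}). A virtually nilpotent group grows like $n^d$, where $d$ is read off from a lower central series (Bass \cite{Bass}, Guivarc'h \cite{Guivarch}), and $\gamma(n)/n^d$ converges (Pansu \cite{Pansu}). A solvable group has polynomial or exponential growth (Milnor \cite{Milnor}, Wolf \cite{Wolf}).

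We know of no such results for a nonassociative variety of loops, and there are two evident obstacles. First, a word has exponentially many bracketings, so length is not defined as a distance in a Cayley or Schreier graph. Second, the multiplication of a normal subloop $X$ does not control the associators of two elements of $X$ with an element outside $X$. In particular, a commutative normal subgroup need not induce an abelian congruence. This is why loop theory distinguishes congruence solvability \cite{svab} from the weaker \emph{classical solvability}, which only asks for a finite subnormal series whose factors are commutative groups. Dr\'apal and Vojt\v echovsk\'y studied the second phenomenon for Moufang loops in \cite{dv1,dv2}. In \cite{dv2} they characterized abelian congruences and showed that the two solvabilities agree in finite Moufang loops of order coprime to three. Their main device is a subnormal series that joins the relative multiplication group of a $3$-divisible normal subloop to $\mlt(Q)$.

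\bigskip

We show that all four results on growth hold in Moufang loops, with no assumption on divisibility or on the nucleus. One familiar fact does fail: there is a Moufang loop that grows like $n^8$ and contains $\Z^6$ as a normal subloop of index three.

\bigskip

Section \ref{Sc:Reflections} recalls the group $W$ generated by the reflections of $Q$, a geometric form of the groups with triality of Glauberman and Doro. Proposition \ref{Pr:Normal} is a version of the subnormal series of \cite{dv2} that is valid for every normal subloop. We use it in Section \ref{Sc:Virtual} to prove that $Q$ is virtually nilpotent if and only if $\mlt(Q)$ is, cf.~Theorem \ref{Th:Virtual}.

Growth enters in Section \ref{Sc:Growth}. A transitive permutation group can grow much faster than the set on which it acts. But an element of $W$ is determined by the images of finitely many points, so the growth of $Q$ bounds that of $W$. The analogues of the theorems of Gromov and Milnor--Wolf then follow from the corresponding theorems for groups, which we use and do not reprove.

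This comparison is too coarse to give the degree of growth. In Section \ref{Sc:Coordinates} we therefore realize the elements of $Q$ as involutions in a finite extension of a nilpotent Lie group. The braid relation between reflections yields an estimate for products that is independent of their bracketing, cf.~Proposition \ref{Pr:Estimate}. Section \ref{Sc:Asymptotics} combines the estimate with Pansu's idea of rescaling to prove $\gamma(n)\sim cn^d$. Section \ref{Sc:Abelian} relates $d$ to abelian congruences and gives examples.

Our principal results are Theorems \ref{Th:Gromov}, \ref{Th:MilnorWolf} and \ref{Th:Pansu}.

\section{The reflection group of a Moufang loop}\label{Sc:Reflections}

Our reference for loops is \cite{Bruck}. We write $L_a(x)=ax$ and $R_a(x)=xa$. These mappings generate $\mlt(Q)$, and $\inn(Q)$ is the stabilizer of $1$ in $\mlt(Q)$. The orbits of a normal subgroup of $\mlt(Q)$ are the cosets of a normal subloop. A \emph{Moufang loop} satisfies $a(x\cdot ay)=(ax\cdot a)y$, and any two of its elements generate a group. Unless stated otherwise, $Q$ is a Moufang loop.

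The following construction is well known, cf.~\cite{Doro,Glauberman,Hall,HallNagy}. Let $\Omega=Q\times\{1,2,3\}$. Write $x_i$ for $(x,i)$, read $i$ modulo $3$, and call $x_i$ a \emph{point of type $i$}. A \emph{line} is a set $\{x_1,y_2,z_3\}$ with $xy\cdot z=1$. This condition is invariant under cyclic shifts of $x,y,z$, and two points of different types lie on exactly one line. A \emph{collineation} is a permutation of $\Omega$ that permutes the three types and maps lines to lines. It is determined by its action on any two types.

The \emph{reflection} $\tau_p$ in the point $p=a_i$ is the involution
\begin{equation}\label{Eq:Reflection}
  x_i\mapsto (ax\m a)_i,\qquad y_{i+1}\mapsto ((ay)\m)_{i+2},\qquad z_{i+2}\mapsto ((za)\m)_{i+1}.
\end{equation}
If $xy\cdot z=1$ then $(ax\m a)(za)\m=a(x\m z\m)=ay$, so $\tau_p$ is a collineation. It is the only collineation that fixes $p$ and interchanges the other two points of each line through $p$. Hence
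\begin{equation}\label{Eq:Conj}
  g\tau_pg\m=\tau_{g(p)}
\end{equation}
for every collineation $g$. In particular, every line $\{p,q,r\}$ gives the \emph{braid relation}
\begin{equation}\label{Eq:Braid}
  \tau_r=\tau_p\tau_q\tau_p=\tau_q\tau_p\tau_q.
\end{equation}
The mapping $p\mapsto\tau_p$ is injective, because $p$ is the third point of the line through $q$ and $\tau_p(q)$ whenever these two points have different types. So $g$ commutes with $\tau_p$ if and only if $g(p)=p$.

Let $W=W(Q)$ be the group generated by all reflections. It is transitive on $\Omega$. Let $G=G(Q)$ be the kernel of the action of $W$ on the types. Put $\rho_i=\tau_{1_i}$ and $S=\langle\rho_1,\rho_2,\rho_3\rangle$. By \eqref{Eq:Braid}, $S$ is a complement to $G$ isomorphic to $S_3$.

\begin{lem}\label{Lm:Mlt}
The group $G$ is generated by the elements $\tau_{a_i}\rho_i$. Such an element acts on the types $i$, $i+1$, $i+2$ as $L_aR_a$, $L_a\m$, $R_a\m$, respectively. Hence $G$ is a subdirect product of three copies of $\mlt(Q)$.
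\end{lem}
\begin{proof}
The elements $\tau_{a_i}\rho_i$ generate the same subgroup as all $\tau_p\tau_q$ with $p$, $q$ of equal type. This subgroup lies in $G$ and is normal in $W$ by \eqref{Eq:Conj}. The quotient by it is an image of $S$, so it equals $G$. The rest is read off from \eqref{Eq:Reflection}.
\end{proof}

When $G$ is said to act on $Q$, we identify $Q$ with the points of type $1$.

For $X\le Q$ put $\Omega_X=X\times\{1,2,3\}$ and $W_Q(X)=\langle\tau_p:p\in\Omega_X\rangle$. Let $G_Q(X)$ be generated by all $\tau_p\tau_q$ with $p,q\in\Omega_X$ of equal type.

\begin{lem}\label{Lm:Central}
The groups $W_Q(X)$ and $G_Q(X)$ are central extensions of $W(X)$ and $G(X)$, respectively.
\end{lem}
\begin{proof}
Restriction to $\Omega_X$ maps these groups onto $W(X)$ and $G(X)$. An element of the kernel commutes with every $\tau_p$, $p\in\Omega_X$, by \eqref{Eq:Conj}.
\end{proof}

Let now $X\unlhd Q$, and write $a_i\equiv b_i$ if $aX=bX$. By \eqref{Eq:Reflection}, $W$ acts on the classes of $\equiv$, and this gives an epimorphism $W(Q)\to W(Q/X)$. Denote its kernel by $C(X)$ and put
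\begin{displaymath}
  D(X)=\langle\tau_p\tau_q:p\equiv q\rangle.
\end{displaymath}
Then $D(X)\unlhd W$ and $G_Q(X)\le D(X)\le C(X)\le G$.

\begin{prop}\label{Pr:Normal}
Let $X$ be a normal subloop of a Moufang loop $Q$. Then:
\begin{enumerate}
\item[(i)] the conjugates of $G_Q(X)$ in $W$ are normal in $C(X)$ and generate $D(X)$,
\item[(ii)] $C(X)/D(X)$ is central in $W/D(X)$,
\item[(iii)] if $Q/X$ is finite then $G_Q(X)$ has finitely many conjugates and $W/D(X)$ is finite.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The group $C(X)$ preserves each class of $\equiv$, so it permutes the generators of $G_Q(X)$ by conjugation. Thus $G_Q(X)\unlhd C(X)\unlhd W$. If $p\equiv q$, choose $w\in W$ with $w(p)=1_1$. Then $w\tau_p\tau_qw\m\in G_Q(X)$.

(ii) If $g\in C(X)$ then $g\tau_pg\m\tau_p=\tau_{g(p)}\tau_p\in D(X)$ for every $p$.

(iii) Here $C(X)$ has finite index in $W$, so the first claim follows from (i). By (ii), the center of $W/D(X)$ has finite index. Hence the derived subgroup of $W/D(X)$ is finite, by Schur's theorem. Its index is at most two, since $W$ is generated by conjugate involutions.
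\end{proof}

\section{Virtual nilpotence and the multiplication group}\label{Sc:Virtual}

Finite generation is not needed in this section.

\begin{lem}\label{Lm:Nilpotent}
A Moufang loop $Q$ is centrally nilpotent if and only if $G(Q)$ is nilpotent.
\end{lem}
\begin{proof}
If $G(Q)$ is nilpotent then so is $\mlt(Q)$, and a loop with nilpotent multiplication group is centrally nilpotent \cite{Bruck46}. For the converse use induction on the class, noting that $G(Q)=1$ if $Q=1$. Let $Z$ be the center of $Q$. By Lemma \ref{Lm:Mlt}, a generator $\tau_{(az)_i}\tau_{a_i}$ of $D(Z)$ acts on the three types as $L_z^2$, $L_z\m$, $L_z\m$. As $L_z$ is central in $\mlt(Q)$, the group $D(Z)$ is central in $G$. Further, $C(Z)/D(Z)$ is central in $G/D(Z)$, and $G/C(Z)\cong G(Q/Z)$ is nilpotent by induction.
\end{proof}

\begin{lem}\label{Lm:Orbits}
Let $F\le G$ be a normal subgroup of finite index in $W$, and let $X=F(1)$. Then $X\unlhd Q$, the loop $Q/X$ is finite, the orbits of $F$ on each type are the cosets of $X$, and $G_Q(X)\le F$.
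\end{lem}
\begin{proof}
The group $F$ induces a normal subgroup of finite index in $\mlt(Q)$. So it has finitely many orbits on type $1$, and these are the cosets of the normal subloop $X$. The same holds on the other two types, because $\rho_3$ and $\rho_2$ normalize $F$ and send $x_1$ to $(x\m)_2$ and $(x\m)_3$. A generator of $G_Q(X)$ thus has the form $\tau_{f(p)}\tau_p=f\cdot\tau_pf\m\tau_p$ with $f\in F$.
\end{proof}

\begin{thm}\label{Th:Virtual}
For a Moufang loop $Q$, if one of $Q$, $\mlt(Q)$, $W(Q)$ is virtually nilpotent then all three are.
\end{thm}
\begin{proof}
By Lemma \ref{Lm:Mlt}, the conditions on $\mlt(Q)$ and on $W$ are equivalent.

Suppose that $X\unlhd Q$ is centrally nilpotent and $Q/X$ is finite. Then $G_Q(X)$ is nilpotent by Lemmas \ref{Lm:Central} and \ref{Lm:Nilpotent}. By Proposition \ref{Pr:Normal}, $D(X)$ has finite index in $W$ and is a product of finitely many nilpotent normal subgroups. It is nilpotent by Fitting's theorem.

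Conversely, let $F\le G$ be a nilpotent normal subgroup of finite index in $W$, and let $X=F(1)$. By Lemma \ref{Lm:Orbits}, $Q/X$ is finite and $G_Q(X)$ is nilpotent. Hence $X$ is centrally nilpotent by Lemmas \ref{Lm:Central} and \ref{Lm:Nilpotent}.
\end{proof}

Call a Moufang loop \emph{elementary} if it lies in the smallest class of Moufang loops that contains the finite ones and the commutative groups, and that is closed under extensions and directed unions. Classically solvable Moufang loops are elementary. The groups obtained in this way are known as \emph{elementary amenable}, and their class is closed under subgroups and quotients \cite{Chou}.

\begin{prop}\label{Pr:Elementary}
If $Q$ is elementary then $W(Q)$ is elementary amenable.
\end{prop}
\begin{proof}
This is clear when $Q$ is finite or a commutative group. If $Q$ is a directed union of subloops $X$ for which the claim holds, then $W(Q)$ is the directed union of the groups $W_Q(X)$, and Lemma \ref{Lm:Central} applies.

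Let $X\unlhd Q$, with $W(X)$ and $W(Q/X)$ elementary amenable. Then $G_Q(X)$ is elementary amenable by Lemma \ref{Lm:Central}. So is $D(X)$, which by Proposition \ref{Pr:Normal}(i) is a directed union of finite products of normal subgroups isomorphic to $G_Q(X)$. Finally, $C(X)/D(X)$ is commutative and $W/C(X)\cong W(Q/X)$.
\end{proof}

\section{Polynomial and exponential growth}\label{Sc:Growth}

From now on $Q$ is generated by a finite set $A=A\m$. We have $|x\m|=|x|$ and $|xy|\le|x|+|y|$. Put $|x_i|=|x|$ and $\Delta=(A\cup\{1\})\times\{1,2,3\}$.

\begin{prop}\label{Pr:Compare}
The reflections $\tau_p$, $p\in\Delta$, generate $W$. If $\beta$ is the corresponding growth function of $W$, then
\begin{displaymath}
  \gamma(n)\le\beta(n^2)\quad\text{and}\quad\beta(n)\le(3\gamma(2n+1))^{|\Delta|}\quad\text{for all $n\ge1$}.
\end{displaymath}
\end{prop}
\begin{proof}
We claim that if $x\ne1$ then $\tau_{x_i}$ is a product of at most $|x|^2$ of these reflections. This is clear if $|x|=1$. Otherwise $x=yz$, where $y,z\ne1$ and $|x|=|y|+|z|$. The point $x_i$ is on a line with $(z\m)_{i+1}$ and $(y\m)_{i+2}$. Call these two points $p$ and $q$, with $|p|\le|q|$. By induction, $\tau_{x_i}=\tau_p\tau_q\tau_p$ needs at most $2|p|^2+|q|^2\le|x|^2$ generators. This proves the claim. The first inequality follows because $p\mapsto\tau_p$ is injective.

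An element of $W$ that fixes $\Delta$ pointwise commutes with the generators. It then commutes with all reflections, and so it fixes all points. Thus $g\in W$ is determined by its restriction to $\Delta$. By \eqref{Eq:Reflection}, a generator increases the length of a point by at most two. If $g$ is a product of at most $n$ generators, it therefore maps $\Delta$ into a fixed set of $3\gamma(2n+1)$ points.
\end{proof}

We need the following facts about groups. Part (iii) for linear groups is the Tits alternative combined with the Milnor--Wolf theorem.

\begin{thm}\label{Th:Groups}
Let $H$ be a finitely generated group with growth function $\beta$.
\begin{enumerate}
\item[(i)] \textup{(\cite{Gromov,Wolf})} $H$ has polynomial growth if and only if it is virtually nilpotent.
\item[(ii)] \textup{(\cite{ShalomTao})} There is an absolute constant $a>0$ such that if $H$ is not virtually nilpotent then $\beta(n)\ge n^{a(\log\log n)^a}$ for all large $n$.
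\item[(iii)] \textup{(\cite{Chou,Tits})} If $H$ is elementary amenable or linear over a field, then $H$ is virtually nilpotent or has exponential growth.
\end{enumerate}
\end{thm}

\begin{thm}\label{Th:Gromov}
The following conditions are equivalent for a finitely generated Moufang loop $Q$:
\begin{enumerate}
\item[(i)] $Q$ has polynomial growth,
\item[(ii)] $Q$ has a centrally nilpotent normal subloop of finite index,
\item[(iii)] $\mlt(Q)$ has a nilpotent subgroup of finite index.
\end{enumerate}
If they fail then $\gamma(n)\ge n^{(\log\log n)^b}$ for all large $n$, where $b>0$ is an absolute constant.
\end{thm}
\begin{proof}
By Proposition \ref{Pr:Compare}, $Q$ has polynomial growth if and only if $W$ has. Now apply Theorems \ref{Th:Groups}(i) and \ref{Th:Virtual}. The last statement follows, with $b=a/2$, from Theorem \ref{Th:Groups}(ii) and from $\gamma(2n+1)\ge\frac13\beta(n)^{1/|\Delta|}$.
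\end{proof}

\begin{thm}\label{Th:MilnorWolf}
Let $Q$ be a finitely generated Moufang loop. Suppose that $Q$ is elementary (for instance, classically solvable), or that $Q$ is a loop of invertible elements of a finite-dimensional alternative algebra over a field. Then $Q$ is virtually nilpotent or has exponential growth.
\end{thm}
\begin{proof}
In the first case $W$ is elementary amenable by Proposition \ref{Pr:Elementary}. In the second case $\mlt(Q)$ acts faithfully and linearly on the span of $Q$, so $G$ and $W$ are linear by Lemma \ref{Lm:Mlt}. If $Q$ is not virtually nilpotent then neither is $W$, so $W$ has exponential growth by Theorem \ref{Th:Groups}(iii). So has $Q$, by the second inequality of Proposition \ref{Pr:Compare}.
\end{proof}

\section{Coordinates for virtually nilpotent Moufang loops}\label{Sc:Coordinates}

In this section and the next, $Q$ is finitely generated and virtually nilpotent. Then so is $W$. Fix a torsion-free nilpotent subgroup $F\le G$ that is normal and of finite index in $W$.

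Let $\n_{\mathbb Q}$ be the rational Mal'cev Lie algebra of $F$ and let $\n=\n_{\mathbb Q}\otimes\mathbb R$. We regard both as groups containing $F$, with the Baker--Campbell--Hausdorff product $\xi\cdot\eta$. The $m$th power of $\xi$ is thus $m\xi$. Let $F_j$ and $\n_j$ be the terms of the lower central series, starting with $F_1=F$ and $\n_1=\n$. A \emph{lattice} is an additive subgroup generated by a rational basis. Write $h$ for the Hirsch length. We use these standard facts, cf.~\cite[Chapter 6]{Segal}:
\begin{enumerate}
\item[(M1)] Automorphisms of $F$ extend uniquely to $\n_{\mathbb Q}$, and $F$ lies between two lattices.
\item[(M2)] If $\mathfrak h$ is a rational subalgebra of $\n_j$ then $h(F_j\cap\mathfrak h)=\dim\mathfrak h$.
\item[(M3)] Some characteristic subgroup $F^*$ of finite index in $F$ consists of squares of elements of $F$.
\end{enumerate}

By (M1), $W$ embeds into an extension of $\n_{\mathbb Q}$ with quotient $W/F$. The first and second cohomology of a finite group with coefficients in a rational vector space vanish. By induction on the class of $F$, the extension therefore has a complement $K$, and every finite subgroup is conjugate to a subgroup of $K$. We may thus assume that
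\begin{displaymath}
  W\le\n_{\mathbb Q}\rtimes K,\qquad W\cap\n=F,\qquad S\le K.
\end{displaymath}
Let $K_0$ be the image of $G$ in $K$.

Choose $K$-invariant rational subspaces $V_j$ with $\n_j=V_j\oplus\n_{j+1}$. Choose a $K$-invariant Euclidean norm $\|\ \|$ on $\n$ for which they are orthogonal. Write $\xi^{(j)}$ for the component of $\xi$ in $V_j$. We shall need one half of the usual comparison of balls with boxes \cite{Guivarch,Breuillard}:
\begin{enumerate}
\item[(M4)] The word length of $f\in F$ is at most a constant multiple of $1+\max_j\|f^{(j)}\|^{1/j}$.
\end{enumerate}

For $s\ge0$ let $\delta_s$ act on $V_j$ as multiplication by $s^j$, and put $\delta_s(\xi,k)=(\delta_s\xi,k)$ for $k\in K$. For $s>0$ define
\begin{displaymath}
  \xi\cdot_s\eta=\delta_s(\delta_s\m\xi\cdot\delta_s\m\eta).
\end{displaymath}
Give weight $j$ to the coordinates on $V_j$, and weight $1$ to $s$. Call a polynomial mapping into $\n$ \emph{graded} if, for every $j$, its component in $V_j$ is homogeneous of weight $j$. Since $[\n_i,\n_j]\subseteq\n_{i+j}$, the product $\xi\cdot_s\eta$ is a graded polynomial in $(s,\xi,\eta)$. In particular, it makes sense for $s=0$. We obtain groups $N_s=(\n,\cdot_s)$ on which $K$ acts. For $s>0$, the mapping $\delta_s$ is an isomorphism of $N_1\rtimes K$ onto $N_s\rtimes K$.

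Represent $x\in Q$ by the reflection
\begin{displaymath}
  t_x=\tau_{x_1}=(\xi_x,\sigma_x)\in\n\rtimes K.
\end{displaymath}
The mapping $x\mapsto t_x$ is injective, $t_1=(0,\rho_1)$, and $t_{g(x)}=gt_xg\m$ for $g\in G$. The set $\Sigma=\{\sigma_x:x\in Q\}$ is a class of involutions under conjugation by $K_0$. Put
\begin{displaymath}
  E_\sigma=\{\xi\in\n:\sigma\xi=-\xi\},\qquad \E=\{(\xi,\sigma):\sigma\in\Sigma,\ \xi\in E_\sigma\}.
\end{displaymath}
For every $s$, the set $\E$ consists of the involutions of $N_s\rtimes K$ that project into $\Sigma$. So it contains all $t_x$, and $N_s\rtimes K_0$ acts on it by conjugation. Note that $(\xi,\sigma)\in\E$ is the conjugate of $\sigma$ by $\xi/2$.

For $t,t'\in\E$ define, computing in $N_s\rtimes K$,
\begin{equation}\label{Eq:Product}
  t\circ_s t'=uvu,\qquad\text{where } u=\rho_2t\rho_2,\ v=\rho_3t'\rho_3.
\end{equation}
If $s=1$, $t=t_x$ and $t'=t_y$, then $u$ and $v$ are the reflections in $(x\m)_3$ and $(y\m)_2$. These points are on a line with $(xy)_1$, so
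\begin{displaymath}
  t_x\circ_1t_y=t_{xy}.
\end{displaymath}
By projecting to $K$ we also see that $\E$ is closed under every $\circ_s$.

\begin{lem}\label{Lm:Shape}
Let $(\xi,\sigma),(\eta,\sigma')\in\E$ and $(\zeta,k)\in N_s\rtimes K_0$.
\begin{enumerate}
\item[(i)] The $\n$-coordinate of $(\xi,\sigma)\circ_s(\eta,\sigma')$ is $k'\xi+k''\eta+P(s,\xi,\eta)$. Here $k',k''\in K$ and the graded polynomial $P$ depend only on $\sigma$, $\sigma'$. Every monomial of $P$ involves both $\xi$ and $\eta$.
\item[(ii)] The $\n$-coordinate of $(\zeta,k)(\xi,\sigma)(\zeta,k)\m$ is $k\xi+P'(s,\xi,\zeta)$. Here the graded polynomial $P'$ depends only on $\sigma$, $k$. Every monomial of $P'$ involves $\zeta$.
\end{enumerate}
\end{lem}
\begin{proof}
Both coordinates are graded polynomials, and (ii) follows by setting $\zeta=0$.

For (i), we first show that $uvu=vuv$ always holds in \eqref{Eq:Product}. Let $s=1$ and write $t=gt_xg\m$, $t'=g't_yg'^{-1}$ with $x,y\in Q$ and $g,g'\in\n$. For fixed $x$ and $y$, the required equality is a polynomial condition on $(g,g')$. It holds on $F\times F$ by \eqref{Eq:Braid}. Since $F$ contains a lattice, it holds identically. The case $s>0$ follows by applying $\delta_s$, and the case $s=0$ by continuity.

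If $\xi=0$ then $u\in K$, so $uvu$ is the conjugate of $(\eta,\sigma')$ by a fixed $k''\in K$. If $\eta=0$ then $v\in K$, so $uvu=vuv$ is the conjugate of $(\xi,\sigma)$ by a fixed $k'\in K$. The remainder $P$, as a polynomial on $\mathbb R\times E_\sigma\times E_{\sigma'}$, therefore vanishes when $\xi=0$ and when $\eta=0$.
\end{proof}

An \emph{expression} is a term built from a constant, a binary operation, and unary operations that carry \emph{labels} $g_\nu=(\zeta_\nu,k_\nu)\in\n\times K_0$. Here $\nu$ runs over the occurrences of unary operations in the term. To obtain the \emph{value at $s$}, read the constant as $t_1$, the binary operation as $\circ_s$, and the unary operations as conjugations by their labels in $N_s\rtimes K$.

The operations are graded, so they are compatible with scaling. That is, if the value at $s$ is $t$ and we apply $\delta_r$ to all labels, then the new value at $rs$ is $\delta_rt$. If all labels lie in $G$, then the value at $1$ is $t_x$ for some $x\in Q$, and we say that the expression \emph{represents} $x$. One obtains $x$ by evaluating the same term in $Q$, using $1$, the multiplication, and the action of $G$.

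\begin{prop}\label{Pr:Estimate}
For every $M>0$ there is $B(M)$ with the following property. If $0\le s\le 1$ and the labels of an expression satisfy $\sum_\nu\|\zeta_\nu\|\le M$, then its value $(\xi,\sigma)$ at $s$ satisfies $\|\xi\|\le B(M)$.
\end{prop}
\begin{proof}
Call $w=\sum_\nu\|\zeta_\nu\|$ the mass of the expression. By induction on $j$, we find constants $B_j$ such that
\begin{equation}\label{Eq:Mass}
  \|\xi^{(j)}\|\le B_j(w+w^2)
\end{equation}
for all expressions of mass $w\le M$ and all $s\in[0,1]$.

By the induction assumption, the components of weight less than $j$ are bounded by a constant multiple of the mass. By Lemma \ref{Lm:Shape}, these are the only components of $\xi$ and $\eta$ that occur in $P^{(j)}$ and $P'^{(j)}$. There are finitely many polynomials $P$, $P'$, and the masses and $s$ are bounded. So there is $B_j$ such that
\begin{displaymath}
  \|P^{(j)}(s,\xi,\eta)\|\le B_jw_1w_2\quad\text{and}\quad\|P'^{(j)}(s,\xi,\zeta)\|\le B_j\|\zeta\|
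\end{displaymath}
whenever $\xi$, $\eta$ come from expressions of masses $w_1,w_2\le M$ and $\|\zeta\|\le M$.

Now \eqref{Eq:Mass} follows by induction on the expression, since $K$ acts by isometries. The constant has $\xi=0$. A product has its $j$th component bounded by $B_j(w_1+w_1^2+w_2+w_2^2+w_1w_2)$, which is at most $B_j(w+w^2)$ for $w=w_1+w_2$. A unary operation adds $\|\zeta\|$ to the mass and at most $B_j\|\zeta\|$ to the norm of the $j$th component.
\end{proof}

For $y\in Q$ put $\tilde L_y=\rho_2t_y\rho_2\rho_3$ and $\tilde R_y=\rho_3t_y\rho_3\rho_2$. By Lemma \ref{Lm:Mlt}, these elements of $G$ act on $Q$ as $L_y$ and $R_y$. Their $\n$-coordinates are $\rho_2\xi_y$ and $\rho_3\xi_y$.

An element of length at most $n$ is represented by an expression with at most $n$ labels, all of the form $\tilde L_a$ with $a\in A$. Scaling by $\delta_{1/n}$ and applying Proposition \ref{Pr:Estimate}, we obtain a constant $B_0$ such that
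\begin{equation}\label{Eq:Box}
  \|\delta_{1/n}\xi_x\|\le B_0\quad\text{whenever $|x|\le n$}.
\end{equation}
In particular, $\|\xi_x^{(1)}\|\le B_0|x|$ for all $x\in Q$.

\section{Asymptotics of the growth function}\label{Sc:Asymptotics}

We need three properties of the rescaled sets $\{\delta_{1/n}t_x:x\in Q\}$. They become equidistributed in $\E$. Nearby points have nearly the same length. And a point that can be reached at one large scale can be nearly reached at all sufficiently large scales.

We shall twice use the following observation. If $t=(\xi,\sigma)$ and $t'=(\eta,\sigma)$ lie in $\E$, then $t$ inverts $t't=\eta\cdot(-\xi)$, and hence also its square root. Therefore
\begin{equation}\label{Eq:Midpoint}
  t'=gtg\m\quad\text{for}\quad g=\tfrac12\bigl(\eta\cdot(-\xi)\bigr).
\end{equation}

\begin{lem}\label{Lm:Periodic}
For $\sigma\in\Sigma$, the set $\Lambda_\sigma=\{\xi_x:\sigma_x=\sigma\}$ is a nonempty finite union of cosets of a lattice of $E_\sigma$.
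\end{lem}
\begin{proof}
A polynomial with rational coefficients has bounded denominators on a lattice. Since $|W:F|$ is finite, (M1) therefore gives a lattice $\Lambda$ of $\n$ that contains the $\n$-coordinates of all elements of $W$. It also gives a positive integer $e$ with $e\Lambda\subseteq F$.

The rational polynomial $(\xi+\lambda)\cdot(-\xi)$ vanishes for $\lambda=0$. Hence there is a positive integer $e'$ such that its values lie in $2e\Lambda$ whenever $\xi\in\Lambda$ and $\lambda\in e'\Lambda$. If $\xi\in\Lambda_\sigma$ and $\lambda\in e'\Lambda\cap E_\sigma$, then \eqref{Eq:Midpoint} shows that $(\xi+\lambda,\sigma)$ is conjugate to $(\xi,\sigma)$ under $F$. Thus $\Lambda_\sigma$ is a subset of $\Lambda\cap E_\sigma$ that is invariant under $e'\Lambda\cap E_\sigma$. Both are lattices of the rational subspace $E_\sigma$.
\end{proof}

For $g\in G$ put $\cost(g)=\sup_{x\in Q}(|g(x)|-|x|)$. The cost is nonnegative and subadditive, and $\tilde L_y$ and $\tilde R_y$ have cost at most $|y|$. It is always finite, because $g$ acts as a product of translations. If an expression with labels $g_\nu\in G$ represents $x$, then
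\begin{equation}\label{Eq:Cost}
  |x|\le\sum_\nu\cost(g_\nu).
\end{equation}

\begin{lem}\label{Lm:Nearby}
For all $M,\eps>0$ there is $\eps'>0$ such that the following holds for all large $n$. If $\sigma_x=\sigma_y$, $\|\delta_{1/n}\xi_x\|\le M$ and $\|\delta_{1/n}(\xi_y-\xi_x)\|\le\eps'$, then $|y|\le|x|+\eps n$.
\end{lem}
\begin{proof}
The element $t_yt_x$ lies in $F$ and acts on type $2$ as $L_y\m L_x$. By Lemma \ref{Lm:Orbits}, $y\m x\in F(1)$, and so $y\in F(x)$. Write $y=f^*f(x)$, where $f^*\in F^*$ and $f$ belongs to a fixed finite transversal to $F^*$ in $F$. Put $z=f(x)$. Then $|z|-|x|$ is bounded above by a constant. By Lemma \ref{Lm:Shape}(ii), $\delta_{1/n}(\xi_z-\xi_x)\to0$ as $n\to\infty$, uniformly over the elements under consideration.

Since $F^*\unlhd W$, we have $t_yt_z=f^*\cdot t_z(f^*)\m t_z\in F^*$. By (M3), its square root $g$ lies in $F$. By \eqref{Eq:Midpoint}, $y=g(z)$ and
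\begin{displaymath}
  2\delta_{1/n}g=(\delta_{1/n}\xi_y)\cdot_{1/n}(-\delta_{1/n}\xi_z).
\end{displaymath}
The polynomial $\eta\cdot_s(-\xi)$ vanishes for $\eta=\xi$ and is uniformly continuous on bounded sets. So $\delta_{1/n}g$ is as small as we wish when $\eps'$ is small and $n$ is large. By (M4) and subadditivity we can arrange that $\cost(g)\le\eps n/2$. The lemma follows.
\end{proof}

The next lemma is the standard way of cutting a binary tree into small pieces.

\begin{lem}\label{Lm:Cut}
Let $1\le\ell\le n$ and $|x|\le n$. Then $x$ is represented by an expression with at most $4n/\ell$ labels. Each label is a product of at most $2\ell$ factors $\tilde L_y$ or $\tilde R_y$ with $|y|\le2\ell$. The sum of $|y|$ over all factors of all labels is at most $n$.
\end{lem}
\begin{proof}
If $|x|\le\ell$, apply $\tilde L_x$ to the constant. Otherwise consider the binary tree of a shortest product for $x$. Call a vertex heavy if there are more than $\ell$ leaves below it, and light otherwise.

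There are at most $n/\ell$ heavy vertices with no heavy child, since their sets of leaves are disjoint. Each of them has at most $2\ell$ leaves. Represent its value $y$ by applying $\tilde L_y$ to the constant.

There are fewer than $n/\ell$ heavy vertices with two heavy children. Keep these as binary operations.

Every other heavy vertex applies $L_y$ or $R_y$ to the value of its heavy child, where $y$ is the value of its light child. These vertices form at most $2n/\ell$ chains, because each maximal chain ends just above a vertex of one of the first two kinds. Cut each chain into segments whose light children have between $\ell$ and $2\ell$ leaves in total, and at most one further segment with fewer leaves. Replace each segment by a single unary operation. This produces at most $n/\ell+2n/\ell$ further labels.

The last claim holds because each leaf contributes to exactly one factor.
\end{proof}

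\begin{prop}\label{Pr:Rescale}
For every $\eps>0$ there is $n_0$ with the following property. If $n\ge n_0$ and $|x|\le n$, then for every sufficiently large integer $r$ there is $y\in Q$ such that
\begin{displaymath}
  |y|\le(1+\eps)r,\qquad\sigma_y=\sigma_x,\qquad\|\delta_{1/r}\xi_y-\delta_{1/n}\xi_x\|<\eps.
\end{displaymath}
\end{prop}
\begin{proof}
Fix a transversal $T$ to $F$ in $G$. Let $b$ bound the costs of the elements of $T\cup T\m$ and the norms of their $\n$-coordinates. Let $\ell$ be a large integer, to be chosen in terms of $\eps$, and let $n\ge\ell$. Represent $x$ as in Lemma \ref{Lm:Cut}, with labels $g_\nu=(\zeta_\nu,k_\nu)$. The norm of the first component is subadditive on $\n\rtimes K$. Using \eqref{Eq:Box}, we therefore have
\begin{equation}\label{Eq:Sums}
  \sum_\nu\cost(g_\nu)\le n\quad\text{and}\quad\sum_\nu\|\zeta_\nu^{(1)}\|\le B_0n.
\end{equation}

Write $g_\nu=f_\nu h_\nu$, where $f_\nu\in F$ and $h_\nu=(\eta_\nu,k_\nu)\in T$. For $m\ge1$ let $x(m)$ be the element represented by the same term with labels $f_\nu^mh_\nu$. Then $x(1)=x$ and $\sigma_{x(m)}=\sigma_x$. By \eqref{Eq:Cost} and \eqref{Eq:Sums},
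\begin{equation}\label{Eq:Blowup}
  |x(m)|\le\sum_\nu\bigl(m(\cost(g_\nu)+b)+b\bigr)\le mn(1+8b/\ell).
\end{equation}

We interpolate the elements $x(m)$ by a polynomial. For $s\ge0$ put
\begin{displaymath}
  \zeta_\nu(s)=\Bigl(\sum_j s^{j-1}f_\nu^{(j)}\Bigr)\cdot_s\delta_s\eta_\nu.
\end{displaymath}
Let $(\xi(s),\sigma_x)$ be the value at $s$ of our term with labels $(\zeta_\nu(s),k_\nu)$. For $s=1/m$ these labels are $\delta_{1/m}(f_\nu^mh_\nu)$, so
\begin{equation}\label{Eq:Interpolate}
  \xi(1/m)=\delta_{1/m}\xi_{x(m)}.
\end{equation}
The $j$th component of $\zeta_\nu(s)$ is a polynomial in $s$ of degree at most $j$. As all operations are graded, the same is true of $\xi(s)$. So the degree of $\xi(s)$ does not exceed the class of $F$.

Next we bound this polynomial on the long interval $0\le s\le\ell$. The vector $\delta_{1/n}\xi(s)$ comes from the value at $s/n\le1$ of our term with labels $(\delta_{1/n}\zeta_\nu(s),k_\nu)$. We have $\zeta_\nu(s)^{(1)}=\zeta_\nu^{(1)}+(s-1)\eta_\nu^{(1)}$. The other components of $\zeta_\nu(s)$ are bounded in terms of $\ell$, since the labels $g_\nu$ come from a finite set that depends only on $\ell$. There are at most $4n/\ell$ labels. So for some constant $b_\ell$,
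\begin{displaymath}
  \sum_\nu\|\delta_{1/n}\zeta_\nu(s)\|\le B_0+4b+b_\ell/n.
\end{displaymath}
Let $n\ge n_0=\max(\ell,b_\ell)$. By Proposition \ref{Pr:Estimate}, $\|\delta_{1/n}\xi(s)\|\le B(B_0+4b+1)$ on $[0,\ell]$. Note that this bound does not depend on $\ell$.

For polynomials of bounded degree, the supremum of the derivative on $[0,\ell]$ is at most a constant multiple of $1/\ell$ times the supremum of the polynomial. Hence
\begin{displaymath}
  \|\delta_{1/n}\xi(0)-\delta_{1/n}\xi_x\|=\|\delta_{1/n}(\xi(0)-\xi(1))\|\le B'/\ell,
\end{displaymath}
where $B'$ is independent of $\ell$, $n$ and $x$. Choose $\ell$ so that $B'/\ell<\eps$ and $8b/\ell<\eps$. Given $r\ge n$, take $m=\lfloor r/n\rfloor$ and $y=x(m)$. Then $|y|\le(1+\eps)r$ by \eqref{Eq:Blowup}. By \eqref{Eq:Interpolate}, $\delta_{1/r}\xi_y=\delta_{m/r}\xi(1/m)$, which tends to $\delta_{1/n}\xi(0)$ as $r\to\infty$.
\end{proof}

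\begin{thm}\label{Th:Pansu}
Let $Q$ be a finitely generated Moufang loop of polynomial growth. Let $H$ be a nilpotent subgroup of finite index in $\mlt(Q)$, with lower central series $H=H_1\ge H_2\ge\cdots$, and let
\begin{equation}\label{Eq:Degree}
  d=\sum_{j\ge1}\bigl(h(H_j)-h(H_j\cap\inn(Q))\bigr).
\end{equation}
Then for every finite generating set $A=A\m$, the limit of $\gamma(n)/n^d$ exists and is finite and positive.
\end{thm}
\begin{proof}
By Theorem \ref{Th:Gromov}, $Q$ is virtually nilpotent, so the above results apply.

We first identify $d$. The $j$th lower central terms of commensurable finitely generated nilpotent groups are commensurable. We may therefore take for $H$ the image of $F$. The kernel of $F\to H$ fixes $1$, and the stabilizer of $1$ in $F$ is the centralizer of $\rho_1$. By (M2), the $j$th summand of \eqref{Eq:Degree} is thus the codimension in $\n_j$ of the space fixed by $\rho_1$. This is $\dim(E_{\rho_1}\cap\n_j)$. All $\sigma\in\Sigma$ are conjugate to $\rho_1$, and so
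\begin{equation}\label{Eq:Dimensions}
  d=\sum_j\dim(E_\sigma\cap\n_j)=\sum_j j\dim(E_\sigma\cap V_j).
\end{equation}
In other words, $\delta_n$ has determinant $n^d$ on $E_\sigma$.

View $\E$ as a disjoint union of Euclidean spaces, with distinct components at distance at least one. Let $\mu_n$ be the measure on $\E$ that has mass $n^{-d}$ at each point $\delta_{1/n}t_x$, $x\in Q$. By Lemma \ref{Lm:Periodic} and \eqref{Eq:Dimensions}, $\mu_n$ converges, against continuous functions of compact support, to a measure $\mu$. On each component, $\mu$ is a positive multiple of Lebesgue measure.

Let $U_n=\{\delta_{1/n}t_x:|x|\le n\}$, so that $\gamma(n)/n^d=\mu_n(U_n)$. By \eqref{Eq:Box}, all $U_n$ lie in one compact set. Choose a sequence $n_i$ along which $\gamma(n)/n^d$ tends to its upper limit and $U_n$ tends to a nonempty compact set $U$ in the Hausdorff metric. Every compact neighborhood of $U$ contains $U_{n_i}$ for large $i$. Hence
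\begin{equation}\label{Eq:Limsup}
  \limsup\gamma(n)/n^d\le\mu(U)<\infty.
\end{equation}

Let $0<\eps<1$. Take $\eps'\le\eps$ from Lemma \ref{Lm:Nearby} with $M=B_0+1$, and let $O$ be the open $\eps'/3$-neighborhood of $U$. Fix $n_i$ so large that $U_{n_i}$ is within $\eps'/3$ of $U$ and that Proposition \ref{Pr:Rescale} applies to $n_i$ with $\eps'/3$ in place of $\eps$. The set $U_{n_i}$ is finite. So for all large $r$, every point of $O$ is within $\eps'$ of some $\delta_{1/r}t_y$ with $|y|\le(1+\eps)r$ and $\|\delta_{1/r}\xi_y\|\le B_0+1$. By Lemma \ref{Lm:Nearby}, every $z\in Q$ with $\delta_{1/r}t_z\in O$ then has $|z|\le(1+2\eps)r$.

Taking $r=\lfloor n/(1+2\eps)\rfloor$, we get $\gamma(n)\ge r^d\mu_r(O)$ for all large $n$. Since $O$ is open,
\begin{displaymath}
  \liminf\gamma(n)/n^d\ge(1+2\eps)^{-d}\mu(O).
\end{displaymath}
The right hand side is positive, and it is at least $(1+2\eps)^{-d}\mu(U)$. Let $\eps\to0$ and compare with \eqref{Eq:Limsup}.
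\end{proof}

\section{Abelian congruences and the degree of growth}\label{Sc:Abelian}

Call the integer $d$ of Theorem \ref{Th:Pansu} the \emph{degree} of $Q$. Call the first summand of \eqref{Eq:Degree} the \emph{rank} of $Q$. For a group the rank is the Hirsch length, and it equals the degree exactly when the group is virtually commutative. In Moufang loops the correct condition involves abelian congruences. We use the following two descriptions of these.

\begin{thm}[{\cite[Theorem 2.2]{dv2}}, {\cite[Theorem 4.1]{svab}}]\label{Th:Known}
Let $X$ be a normal subloop of a Moufang loop $Q$.
\begin{enumerate}
\item[(i)] The congruence induced by $X$ is abelian exactly when $\inn(Q)$ acts on $X$ by automorphisms and $u\cdot xy=uy\cdot x$ holds for all $u\in Q$ and $x,y\in X$.
\item[(ii)] In that case $X$ is a commutative group, and $Q$ can be identified with $Q/X\times X$ so that
\begin{displaymath}
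  (p,x)(q,y)=(pq,\ \varphi_{p,q}(x)+\psi_{p,q}(y)+\theta_{p,q}),
\end{displaymath}
where $\varphi_{p,q}$, $\psi_{p,q}$ are automorphisms of $X$ and $\theta_{p,q}\in X$.
\end{enumerate}
\end{thm}

\begin{prop}\label{Pr:Rank}
The following conditions are equivalent for a finitely generated Moufang loop $Q$ of polynomial growth:
\begin{enumerate}
\item[(i)] the degree of $Q$ equals the rank of $Q$,
\item[(ii)] some normal subloop of finite index induces an abelian congruence of $Q$,
\item[(iii)] $\mlt(Q)$ has a commutative subgroup of finite index.
\end{enumerate}
\end{prop}
\begin{proof}
Assume (i). By \eqref{Eq:Dimensions}, $\rho_1$ acts trivially on $\n_2$, so $F_2$ fixes the point $1_1$. As $F_2$ is normal in the transitive group $W$, it is trivial. The image $H$ of $F$ in $\mlt(Q)$ is therefore commutative. Put $X=F(1)$. By Lemma \ref{Lm:Orbits}, $Q/X$ is finite and $L_x,R_x\in H$ for all $x\in X$. Hence $xy=yx$ and $x\cdot uy=xu\cdot y$ for $x,y\in X$ and $u\in Q$. By Moufang's theorem $\langle x,y,u\rangle$ is a group, so $u\cdot xy=uy\cdot x$. If $\varphi\in\inn(Q)$ and $x\in X$, then $\varphi L_x\varphi\m$ and $L_{\varphi(x)}$ lie in $H$ and agree at $1$. Since $H$ is commutative, they agree on $X=H(1)$. So $\varphi$ restricts to an automorphism of $X$, and (ii) follows from Theorem \ref{Th:Known}(i).

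Assume that $X$ is as in (ii). By Theorem \ref{Th:Known}(ii), $L_a$ and $R_a$ map cosets of $X$ to cosets by affine mappings whose linear parts depend on $a$ only through $aX$. By Lemma \ref{Lm:Mlt}, each generator of $D(X)$ thus acts on each coset, in each type, by adding a constant. Hence $D(X)$ is commutative, and (iii) follows from Proposition \ref{Pr:Normal}(iii).

Finally, (iii) implies (i) by \eqref{Eq:Degree}.
\end{proof}

A commutative normal subgroup of finite index is not enough for these conditions. Finite abelian-by-cyclic Moufang loops were constructed in \cite{GZ}. The following infinite example is of a similar kind.

\begin{prop}\label{Pr:Example}
There is a finitely generated Moufang loop of degree $8$ with a normal subloop of index three that is isomorphic to $\Z^6$.
\end{prop}
\begin{proof}
Let $\omega$ be a primitive complex cube root of unity. For a mapping $\lambda:\Z_3\times\Z_3\to\Z[\omega]$, define a loop on $\Z_3\times\Z[\omega]^2\times\Z[\omega]$ by
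\begin{displaymath}
  (i,v,w)(j,v',w')=\bigl(i+j,\ \omega^{-j}v+\omega^iv',\ \omega^jw+\omega^{-i}w'+\lambda(i,j)\det(v,v')\bigr).
\end{displaymath}
For $\lambda=1$ this is the multiplication of the Zorn matrices
\begin{displaymath}
  \begin{pmatrix}\omega^i&(v_1,v_2,0)\\(0,0,w)&\omega^{-i}\end{pmatrix},
\end{displaymath}
so the loop is Moufang. For $\lambda(i,j)=\omega^{i-j}$ it is a group. Indeed, in the coordinates $(i,\omega^iv,\omega^{-i}w)$ it is the semidirect product of the group with multiplication $(v,w)(v',w')=(v+v',w+w'+\det(v,v'))$ by the automorphism $(v,w)\mapsto(\omega^2v,\omega w)$. The Moufang identity is a homogeneous linear condition on $\lambda$. Hence $\lambda(i,j)=\omega^{i-j}-1$ also gives a Moufang loop $Q$.

Since $\lambda(0,0)=0$, the elements with $i=0$ form a normal subloop $X\cong\Z^6$. The loop $Q$ is generated by $X$ and $u=(1,0,0)$. By induction on length, an element of length at most $n$ has $v=O(n)$ and $w=O(n^2)$. So $\gamma(n)=O(n^8)$.

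For $x=(0,v,0)$ and $y=(0,v',0)$ we compute
\begin{displaymath}
  ux\cdot y=(u\cdot xy)z,\quad\text{where}\quad z=(0,0,(1-\omega^2)\det(v,v')).
\end{displaymath}
Thus $|z|\le2(1+|x|+|y|)$. Every element of $\Z[\omega]$ of size $O(n^2)$ can be written as $na+b=\det((n,-b),(1,a))$ with $a,b=O(n)$. Moreover, the ideal generated by $1-\omega^2$ has index three. So every $(0,v,w)$ with $\|v\|\le n$ and $|w|\le n^2$ has length $O(n)$, and the degree is $8$.
\end{proof}

We close by noting that Theorem \ref{Th:Gromov} fails for Bol loops. The construction is of the type considered in \cite{KiechleNagy}. Let $V$ be a vector space over $\Z_2$ with basis $e_0,e_1,\dots$. Let $\psi$ be the permutation of $V$ that interchanges $e_0+e_k$ with $e_{k+1}$ for each $k\ge1$ and fixes all other vectors. On $V\times\Z_2$ put
\begin{displaymath}
  (v,i)(w,0)=(v+\psi^i(w),i),\qquad(v,i)(w,1)=(v+w,i+1).
\end{displaymath}
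Since $\psi^2=1$, every $R_aR_bR_a$ is a right translation, so this is a right Bol loop. It has the commutative normal subgroup $V\times0$ of index two. With $u=(0,1)$ we have $(u(v,0))u=(\psi(v),0)$. Hence the loop is generated by $u$, $(e_0,0)$ and $(e_1,0)$, and $(e_k,0)$ has length at most $3k$ for $k\ge1$. It follows that $\gamma(3k^2)\ge2^k$, so the growth is not polynomial.

\end{document}
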